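\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Blow-up in radiation hydrodynamics]{A short proof of blow-up for the compressible radiation hydrodynamics equations with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhu proved that a smooth radiating flow has a finite life span if its entropy is bounded below and the support of its density grows sub-linearly. We give a short proof, based on a pointwise inequality between the radiative force and the radiative heating. After a shift of the origin of time, this inequality lets us discard the radiation from the classical moment identities. We recover the explicit estimate of Li and Zhu and remove their restrictions on the exponents from the blow-up assertion. For viscous flows with compactly supported density, with or without heat conduction, we obtain a bound that involves neither the entropy nor the strength of the radiation. Finally, we show that a flux condition, used tacitly in the original proof when there is only bulk viscosity, is necessary for the explicit estimate.
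\end{abstract}

\keywords{Navier-Stokes-Boltzmann equations, smooth solutions, vacuum, life span}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the blow-up theorem of Li and Zhu \cite[Theorem 2.1]{LZ} for radiating gases, and of its application to compactly supported densities \cite[Theorems 3.2 and 3.4]{LZ}.

A radiating gas in $\R^d$, $d\ge2$, is described by its density $\rho\ge0$, velocity $u$ and entropy $S$, and by the intensity $I(t,x,v,\Omega)$ of photons with frequency $v>0$ and direction $\Omega\in S^{d-1}$. Let $J=I-\overline B(v)$ be the excess of $I$ over the equilibrium intensity. Without scattering and in local thermal equilibrium, the equations are
\begin{equation}\label{sys}
\begin{cases}
\frac1c\partial_tJ+\Omega\cdot\nabla J=-K_aJ,\\[3pt]
\partial_t\rho+\nabla\cdot(\rho u)=0,\\[3pt]
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla p=\nabla\cdot\TT+f,\\[3pt]
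\partial_tE+\nabla\cdot((E+p)u)=\nabla\cdot(\TT u+k(\theta)\nabla\theta)+q.
\end{cases}
\end{equation}
Here $c$ is the speed of light, $k\ge0$ is the heat conductivity, and
\[
p=\rho^\gamma e^S,\qquad \theta=\mathcal R^{-1}\rho^{\gamma-1}e^S,\qquad E=\frac12\rho|u|^2+\frac p{\gamma-1},
\]
with constants $\gamma>1$ and $\mathcal R>0$. The viscous stress has constant coefficients:
\[
\TT=\mu(\nabla u+\nabla u^\top)+\lambda(\nabla\cdot u)\mathbb I_d,\qquad \mu\ge0,\qquad \mu':=\lambda+\tfrac2d\mu\ge0.
\]
The absorption coefficient $K_a(t,x,v,\rho,\theta)\ge0$ vanishes when $\rho=\theta=0$. The radiative heating and the radiative force are
\[
q=\langle K_aJ\rangle,\qquad f=\frac1c\langle K_aJ\,\Omega\rangle,\qquad\text{where}\quad \langle g\rangle=\int_0^\infty\!\!\int_{S^{d-1}}g\dd\Omega\dd v.
\]
This is the system of \cite{LZ}, with the last equation written for the energy rather than the entropy.

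For flows without radiation, blow-up proofs by moments of the density go back to Sideris \cite{Si} and to Makino, Ukai and Kawashima \cite{MUK}. Xin \cite{X} combined the second moment, the radial momentum and the energy into one functional, and deduced that the total pressure decays; see also Chemin \cite{Ch} for inviscid gases. Xin also showed that viscosity prevents a compactly supported density from spreading. Cho and Jin \cite{CJ} included heat conduction by bounding the second moment from below in terms of the energy. Jiu, Wang and Xin \cite{JWX} treated both cases in this way, and Xin and Yan \cite{XY} extended the result to isolated mass groups.

With radiation, the sources $q$ and $f$ enter these identities, and Li and Zhu \cite{LZ} handle them by three devices. For their main theorem they add the radiation energy and flux to Xin's functional. They differentiate the sum with the help of the radiation pressure tensor, prove that the added term is nonnegative, and distinguish three ranges of $\gamma$. For compactly supported flows without heat conduction, they wait until all photons have left the gas, and then bound the entropy from below; such a waiting time also appears in \cite{LZ2}. For flows with heat conduction, they assume that the initial radiation is outgoing, as Jiang and Wang \cite{JW} did.

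For the blow-up assertions, we replace all three devices by the inequality
\begin{equation}\label{key}
x\cdot f\ \ge\ (t-t_0)\,q,\qquad t_0=R_0/c,
\end{equation}
where $R_0$ is the radius of the initial radiation. It holds because $x\cdot\Omega$ increases at rate $c$ along every ray, and it requires no information on where the gas is. Xin's functional depends on a choice of the origin of time. If we put that origin at $t_0$, the radiative term in its derivative is a positive multiple of $\int((t-t_0)q-x\cdot f)\dd x$, so it can be dropped. The radiative term in the argument of Cho and Jin can be dropped for the same reason.

Thus we need no modified functional and no equations for moments of the radiation. The constant in the life span estimate of \cite{LZ} follows from the same computation, with another origin of time and one integration along rays. The fluid identities that we use are those of Xin and of Cho and Jin, and we include their proofs. Our contribution is the treatment of the radiation.

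The statement in \cite{LZ} needs one correction. Its proof omits the term $\int x\cdot(\nabla\cdot\TT)\dd x$. We check that this term does vanish, except possibly when $\mu=0<\lambda$ and $d\ge3$. In that case its vanishing has to be assumed, since otherwise the life span estimate is false.

Section 2 proves the blow-up conditions, and Section 3 applies them to compactly supported densities. Section 4 gives the counterexample just mentioned and is not used elsewhere. We do not discuss the isentropic and one-dimensional models of \cite{LZ}.

\section{Blow-up conditions}

\subsection{Formulation of the problem}

Fix $s>\frac d2+2$ and $0<T\le\infty$. As in \cite{LZ}, a \emph{smooth solution} on $[0,T)$ is a classical solution of \eqref{sys} with
\[
(\rho,u,S)\in C^1([0,T);H^s(\R^d)),\qquad J\in L^2\big(\R^+\times S^{d-1};C^1([0,T);H^s(\R^d))\big).
\]
Initial values carry the subscript $0$, and $B_r=\{|x|\le r\}$. We suppose throughout that $\rho_0\not\equiv0$ has compact support, which is part of the hypotheses of each theorem below. We also suppose that, for some $R_0>0$,
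\begin{equation}\label{rad}
J_0\ge0,\qquad J_0=0\quad\text{for } x\cdot\Omega<-R_0 .
\end{equation}
Li and Zhu assume $J_0\ge0$ together with one of the two conditions
\begin{align}
J_0&=0\quad\text{for }|x|\ge R_0,\label{cpt}\\
J_0&=0\quad\text{for }x\cdot\Omega\le0.\label{out}
\end{align}
Either choice implies \eqref{rad}. Finally, in the exceptional case we state the assumption that is tacit in \cite{LZ}:
\begin{equation}\label{flux}
\text{if $\mu=0<\lambda$ and $d\ge3$, then }\int\nabla\cdot u\dd x=0\text{ for all $t$.}
\end{equation}
Spatial integrals are over $\R^d$ unless indicated. Put
\begin{gather*}
m=\int\rho\dd x,\qquad M=\int\rho|x|^2\dd x,\qquad F=\int\rho u\cdot x\dd x,\\
\varepsilon=\int E\dd x,\qquad U=\frac1{\gamma-1}\int p\dd x,
\end{gather*}
so that $0<U\le\varepsilon$. We use the constants
\[
a=d(\gamma-1),\qquad \sigma=\min\{a,2\},\qquad t_0=R_0/c,\qquad\kappa=\max\{1,t_0\}.
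\]

\subsection{Flows with entropy bounded from below}

The life span estimate of \cite{LZ} is expressed through the following quantity, which depends only on the data:
\begin{gather*}
I_r(0)=\int\rho_0|x-\kappa u_0|^2\dd x+2\kappa^2U(0)+\kappa Q_0,\\
Q_0=\frac2c\int\Big\langle\Big(\kappa-\frac{x\cdot\Omega}c\Big)J_0\Big\rangle\dd x .
\end{gather*}

\begin{theorem}\label{main}
Consider a smooth solution on $[0,T)$ satisfying \eqref{rad} and \eqref{flux}. Suppose that there are $0\le\alpha<1$, $L>0$ and $\underline S\in\R$ such that, for $0\le t<T$,
\begin{equation}\label{hyp}
\operatorname{diam}\supp\rho(t)\le2L(t+\kappa)^\alpha,\qquad S\ge\underline S\quad\text{where }\rho>0.
\end{equation}
Then $T<\infty$. If moreover \eqref{cpt} holds and $a\alpha<1$, then
\begin{equation}\label{life}
T+\kappa\le T(\gamma):=\Big(\frac{I_r(0)}{2\kappa^{2-b}A}\Big)^{\frac1{b-a\alpha}},
\end{equation}
where $b=\min\{a,1\}$ and $A=(\gamma-1)^{-1}e^{\underline S}m^\gamma|B_1|^{1-\gamma}L^{-a}$.
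\end{theorem}

The condition $a\alpha<1$ describes exactly the range in which $T(\gamma)$ is defined in \cite[Theorem 2.1]{LZ}. The denominator $2\kappa^{2-b}A$ is the constant called $L_1$ there if $a\le1$, and $L_2$ if $a>1$. So \eqref{life} contains the estimate $T\le T(\gamma)$ of that theorem. Its additional restriction $\alpha<\frac12$ for $a>1$ is not needed.

The proof uses one lemma on the photons and one on the gas.

\begin{lemma}\label{ray}
Assume \eqref{rad}. For almost every $(v,\Omega)$ and every $y\in\R^d$, the function $j(t)=J(t,y+ct\Omega,v,\Omega)$ satisfies
\begin{equation}\label{j}
j'=-cK_aj,\qquad 0\le j(t)\le j(0).
\end{equation}
Moreover, $q\ge0$ and \eqref{key} holds.
\end{lemma}

\begin{proof}
The equation for $j$ is the first equation of \eqref{sys}. It shows that $j^2$ is nonincreasing. Hence $j$ stays zero once it vanishes, and \eqref{j} follows. If $J\ne0$ at $x=y+ct\Omega$, then $j(0)\ne0$, so $x\cdot\Omega=y\cdot\Omega+ct\ge c(t-t_0)$. Multiply by $K_aJ/c\ge0$ and integrate in $(v,\Omega)$.
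\end{proof}

The next lemma collects the usual moment identities. The argument in the vacuum region is due to Xin \cite{X}.

\begin{lemma}\label{gas}
For a smooth solution satisfying \eqref{flux}, the mass $m$ is constant and
\begin{equation}\label{mom}
M'=2F,\qquad F'=2\varepsilon+(a-2)U+\int x\cdot f\dd x,\qquad \varepsilon'=\int q\dd x.
\end{equation}
If $\mu,\mu'>0$ and $\supp\rho_0\subseteq B_r$, then $\supp\rho(t)\subseteq B_r$ for all $t$.
\end{lemma}

\begin{proof}
Let $\supp\rho_0\subseteq B_r$, and let $O_t$ be the image of $\{|x|>r\}$ under the flow of $u$. This set is open and connected, and its complement is bounded locally uniformly in $t$. On $O_t$ we have $\rho=\theta=K_a=0$, so \eqref{sys} gives $\nabla\cdot\TT=0$ and $\nabla\cdot(\TT u)=0$. Write $\TT=2\mu\mathbb D+\mu'(\nabla\cdot u)\mathbb I_d$, where $\mathbb D$ is the trace-free part of $e=\frac12(\nabla u+\nabla u^\top)$. Then
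\[
0=\TT:\nabla u=2\mu|\mathbb D|^2+\mu'(\nabla\cdot u)^2\quad\text{on }O_t,
\]
and therefore $\TT=0$ there.

All fluxes in the three fluid equations thus have compact support. Integrate the mass equation against $1$ and $|x|^2$, the momentum equation against $x$, and the energy equation against $1$. Since $\int(\rho|u|^2+d\,p)\dd x=2\varepsilon+(a-2)U$, we obtain $m'=0$ and \eqref{mom}, apart from a term $-\int\operatorname{tr}\TT\dd x=-d\mu'\int\nabla\cdot u\dd x$ in $F'$. It remains to see that this term vanishes when $\mu'>0$.

If $\mu>0$, then $e=0$ on $O_t$, so $\partial_i\partial_ju_l=\partial_ie_{jl}+\partial_je_{il}-\partial_le_{ij}=0$ there. Being affine on $O_t$ and square integrable, $u$ vanishes on $O_t$. Hence $\int\nabla\cdot u\dd x=0$. Also, particles starting outside $B_r$ never move, which proves the last assertion.

If $\mu=0$ and $d\ge3$, we use \eqref{flux}. If $\mu=0$ and $d=2$, take $\chi\in C_c^\infty$ equal to $1$ on $B_1$. Testing the compactly supported function $\nabla\cdot u$ against $\chi(x/n)$ gives $|\int\nabla\cdot u\dd x|\le\|\nabla\chi\|_{L^2}\|u\|_{L^2(|x|\ge n)}\to0$.
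\end{proof}

For $h\in\R$ and $\tau=t+h$, Xin's functional is
\[
G_h(t)=M-2\tau F+2\tau^2\varepsilon=\int\rho|x-\tau u|^2\dd x+2\tau^2U .
\]

\begin{proposition}\label{prop}
If \eqref{mom} holds, $\beta\le\sigma$ and $\tau>0$, then
\begin{equation}\label{G}
\big(\tau^{\beta-2}G_h\big)'\le2\tau^{\beta-1}\int(\tau q-x\cdot f)\dd x .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{mom}, $G_h'=2(2-a)\tau U+2\tau\int(\tau q-x\cdot f)\dd x$. The first term is at most $2(2-\beta)\tau U\le(2-\beta)G_h/\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For any set $\Sigma$ of finite positive measure, H\"older's inequality gives
\begin{equation}\label{holder}
(\gamma-1)U\ge e^{\underline S}\,|\Sigma|^{1-\gamma}\Big(\int_\Sigma\rho\dd x\Big)^\gamma .
\end{equation}
The isodiametric inequality \cite[Section 2.2]{EG} states that $|\Sigma|\le|B_1|(\frac12\operatorname{diam}\Sigma)^d$. Taking $\Sigma=\supp\rho(t)$, we find
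\begin{equation}\label{low}
U(t)\ge A\,(t+\kappa)^{-a\alpha}.
\end{equation}

\emph{Step 1: blow-up when $a\alpha<2$.} Suppose $T=\infty$, and take $h=-t_0$ and $\beta=\sigma$. By \eqref{key}, the right side of \eqref{G} is nonpositive. Hence there is a constant $C$ such that
\begin{equation}\label{decay}
2\tau^\sigma U\le\tau^{\sigma-2}G_{-t_0}\le C\qquad\text{for }\tau=t-t_0\ge1 .
\end{equation}
Since $a\alpha<\sigma$, this contradicts \eqref{low} for large $t$.

\emph{Step 2: the explicit estimate.} Assume \eqref{cpt} and $a\alpha<1$, and take $h=\kappa$ and $\beta=b$. The substitution $x=y+ct\Omega$ and \eqref{j} give
\[
\int(\tau q-x\cdot f)\dd x=\frac1c\int\Big\langle\Big(\kappa-\frac{y\cdot\Omega}c\Big)(-j')\Big\rangle\dd y .
\]
Only rays with $|y|\le R_0\le c\kappa$ contribute, so the integrand is nonnegative. Its weight does not depend on $t$. By \eqref{j} and Tonelli's theorem, the integral of this expression over $[0,t]$ is therefore at most $Q_0/2$. Since $\tau^{b-1}\le\kappa^{b-1}$, \eqref{low} and \eqref{G} yield
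\[
2A\tau^{b-a\alpha}\le\tau^{b-2}G_\kappa(t)\le\kappa^{b-2}G_\kappa(0)+\kappa^{b-1}Q_0=\kappa^{b-2}I_r(0).
\]
Letting $t\to T$ gives \eqref{life}. This completes the proof of the theorem of Li and Zhu.

\emph{Step 3: the exponents $a\alpha\ge2$, which are not treated in \cite{LZ}.} Suppose again $T=\infty$, and let $\tau=t-t_0\ge1$. Now \eqref{decay} holds with $\sigma=2$. Let $X(t,\xi)$ be the flow of $u$, and let $\|\cdot\|$ be the norm of $L^2(\rho_0\dd\xi)$. Then
\[
\|\partial_t(X/\tau)\|=\tau^{-2}\Big(\int\rho|x-\tau u|^2\dd x\Big)^{1/2}\le\sqrt C\,\tau^{-2}.
\]
So $X/\tau$ converges to some $V$, and $\|X-\tau V\|^2\le C$. Since $\operatorname{diam}\supp\rho(t)=o(t)$, the limit $V$ is a constant vector. By Chebyshev's inequality, the ball of radius $\sqrt{2C/m}$ about $\tau V$ contains at least half of the mass. Applied to this ball, \eqref{holder} bounds $U$ below by a positive constant, contradicting \eqref{decay}.
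\end{proof}

\begin{remark}
The proof of \eqref{decay} uses neither \eqref{hyp} nor the finiteness of the radiation energy. It shows that the total pressure of a global solution is $O(t^{-\min\{a,2\}})$, which is Xin's rate for a gas without radiation. The rate in \cite[Proposition 2.1]{LZ} is $O(t^{-\min\{a,1\}})$.
\end{remark}

\subsection{Flows with no assumption on the entropy}

Under \eqref{out}, the following result is \cite[Theorem 2.2]{LZ}. Inequality \eqref{key} makes the argument of Cho and Jin \cite{CJ} available under \eqref{cpt} as well.

\begin{theorem}\label{second}
Consider a smooth solution on $[0,T)$ satisfying \eqref{rad} and \eqref{flux}. Then
\begin{equation}\label{convex}
M''(t)\ge2\sigma\varepsilon(0)>0\qquad\text{for }t_0\le t<T.
\end{equation}
In particular, $T<\infty$ if $\supp\rho(t)\subseteq B_{L(t+1)^\alpha}$ on $[0,T)$ for some $L>0$ and $0\le\alpha<1$.
\end{theorem}

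\begin{proof}
By Lemma \ref{ray}, $q\ge0$ always and $x\cdot f\ge0$ for $t\ge t_0$. For such $t$, \eqref{mom} gives
\[
\tfrac12M''\ge2(\varepsilon-U)+aU\ge\sigma\varepsilon\ge\sigma\varepsilon(0).
\]
If $T=\infty$, this is incompatible with $M\le mL^2(t+1)^{2\alpha}$.
\end{proof}

\begin{remark}
The condition on the velocity in \cite[Theorem 2.3]{LZ} is also ruled out by \eqref{convex}. It says that $|u\cdot x|\le C_0(1+|x|^2)/t$ for large $t$, with $C_0<1$. Then $(m+M)'\le2C_0(m+M)/t$, so $M=O(t^{2C_0})$. This applies to any solution obeying \eqref{mom}. For densities without compact support, these identities are an assumption on the behavior at infinity, which is implicit in \cite{LZ}.
\end{remark}

\section{Application to compactly supported densities}

We now treat viscous flows with and without heat conduction together. Theorem \ref{main} and the functional $G_h$ are not needed for this.

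\begin{theorem}\label{compact}
Let $\mu>0$, $\lambda+\frac2d\mu>0$ and $k\ge0$. Suppose that $\supp\rho_0\subseteq B_{R_0}$ and that \eqref{rad} holds. Then every smooth solution on $[0,T)$ satisfies
\begin{equation}\label{bound}
T\le\frac{R_0}c+2R_0\sqrt{\frac m{\sigma\,\varepsilon(0)}} .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{gas}, $0\le M\le mR_0^2$. If $\ell>0$ and $t_0+2\ell<T$, then \eqref{convex} gives
\[
2\sigma\varepsilon(0)\ell^2\le M(t_0)-2M(t_0+\ell)+M(t_0+2\ell)\le2mR_0^2 .\qedhere
\]
\end{proof}

This contains the blow-up assertions of \cite[Theorem 3.2]{LZ}, where $k=0$ and \eqref{cpt} holds, and of \cite[Theorem 3.4]{LZ}, where $k>0$ and \eqref{out} holds. It also covers $k>0$ with \eqref{cpt}. As in \cite{LZ}, the result bounds the time of existence and makes no claim about local existence in this class; on that question see Li, Wang and Xin \cite{LWX}.

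\begin{remark}
When $k=0$ and \eqref{cpt} holds, \cite[Theorem 3.2]{LZ} also records the bound $T(\gamma)$ with $\alpha=0$ and $L=R_0$. This follows from Theorem \ref{main} and Lemma \ref{gas}, and $\underline S$ can be chosen as it is there. Indeed, suppose $T>2t_0$. By \eqref{j}, $J=0$ on $B_{R_0}$ for $t>2t_0$, and then \eqref{sys} gives
\[
p(\partial_tS+u\cdot\nabla S)=(\gamma-1)\TT:\nabla u\ge0.
\]
So we may take for $\underline S$ the minimum of $S$ on $[0,2t_0]\times B_{R_0}$.
\end{remark}

\section{Remarks on the case of pure bulk viscosity}

The hypotheses printed in \cite[Theorem 2.1]{LZ} allow $\mu=0<\lambda$ and $d\ge3$ without \eqref{flux}. We show that its life span estimate then fails. The reason is that the bulk stress can cancel the pressure exactly.

\begin{proposition}
Let $d\ge3$, $\gamma>1$, $\mu=k=0$ and $R_0=1$. For all large $\lambda$ there is a smooth solution with $J\equiv0$ which satisfies \eqref{hyp} with $\alpha=0$, $L=2$, $\underline S=0$ on its maximal interval of existence $[0,T)$, and for which $T>T(\gamma)$.
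\end{proposition}

\begin{proof}
Let $\rho_0(\xi)=\exp(-1/(1-|\xi|^2))$ for $|\xi|<1$, and $\rho_0=0$ elsewhere. Put
\[
p_0=\rho_0^\gamma,\qquad \varphi(\xi)=\int_0^{\xi_1}p_0(r,\xi_2,\dots,\xi_d)\dd r,\qquad T=\lambda/\|\varphi\|_{L^\infty}.
\]
Let $\mathbf e_1$ be the first coordinate vector. For $t\ge0$, the map $X(t,\xi)=\xi+t\lambda^{-1}\varphi(\xi)\mathbf e_1$ is a diffeomorphism of $\R^d$ with Jacobian $\delta=1+tp_0/\lambda$. At $x=X(t,\xi)$ define
\[
\rho=\rho_0/\delta,\qquad S=(\gamma-1)\log\delta\ge0,\qquad w=\lambda^{-1}\varphi\,\mathbf e_1 .
\]
For $t\le T$, the functions $\rho$, $S$ and $p=p_0/\delta$ are smooth and supported in $B_2$. Since $\nabla\cdot w=\partial_t\delta/\delta=p/\lambda$, the viscous stress of $w$ equals $p\,\mathbb I_d$. Moreover, mass is transported by $X$, and $w$ and $p/\rho$ are constant along particle paths. Hence $(\rho,w,S)$ solves \eqref{sys} with $J=0$.

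The field $w$ does not decay, so we modify it in the vacuum. Let $z=\nabla\Delta^{-1}(p/\lambda)$ be given by the Newtonian potential. This field and all its derivatives are $O(|x|^{1-d})$, so $z\in C^1([0,T];H^s)$ because $d\ge3$. The field $g=w-z$ is divergence free. Hence $g_i=\sum_l\partial_l\Psi_{il}$ for the smooth antisymmetric matrix
\[
\Psi_{il}(t,x)=\int_0^1r^{d-2}\big(g_i(t,rx)x_l-g_l(t,rx)x_i\big)\dd r .
\]
Choose $\chi\in C_c^\infty$ equal to $1$ on $B_3$, and a nonzero divergence-free field $\zeta\in C_c^\infty(\R^d\setminus B_3)$. Set
\[
u=z+\nabla\cdot(\chi\Psi)+(T-t)^{-1}\zeta .
\]
Then $u\in C^1([0,T);H^s)$, $u=w$ on $B_3$, and $\nabla\cdot u=p/\lambda$ everywhere. Outside $B_2$ every term of \eqref{sys} vanishes. So $(\rho,u,S)$ is a smooth solution satisfying \eqref{hyp}, and the last term of $u$ prevents its continuation to time $T$. As $\lambda\to\infty$, the constant $A$ is fixed and $I_r(0)$ stays bounded. Thus $T(\gamma)$ stays bounded while $T\to\infty$.
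\end{proof}

In this example $\int\nabla\cdot u\dd x=\lambda^{-1}\int p\dd x>0$. The example concerns the explicit estimate. We do not decide whether the conclusion $T<\infty$ alone survives when \eqref{flux} is dropped.

\begin{thebibliography}{99}

\bibitem{Ch} J.-Y. Chemin, \emph{Dynamique des gaz \`a masse totale finie}, Asymptotic Anal. \textbf{3} (1990), 215--220.

\bibitem{CJ} Y. Cho and B. J. Jin, \emph{Blow-up of viscous heat-conducting compressible flows}, J. Math. Anal. Appl. \textbf{320} (2006), 819--826.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{JW} P. Jiang and D. Wang, \emph{Formation of singularities of solutions to the three-dimensional Euler-Boltzmann equations in radiation hydrodynamics}, Nonlinearity \textbf{23} (2010), 809--821.

\bibitem{JWX} Q. Jiu, Y. Wang and Z. Xin, \emph{Remarks on blow-up of smooth solutions to the compressible fluid with constant and degenerate viscosities}, arXiv:1310.3368.

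\bibitem{LWX} H. Li, Y. Wang and Z. Xin, \emph{Non-existence of classical solutions with finite energy to the Cauchy problem of the compressible Navier-Stokes equations}, arXiv:1706.01808.

\bibitem{LZ} Y. Li and S. Zhu, \emph{Formation of singularities in solutions to the compressible radiation hydrodynamics equations with vacuum}, arXiv:1309.7419.

\bibitem{LZ2} Y. Li and S. Zhu, \emph{On regular solutions of the 3-D compressible isentropic Euler-Boltzmann equations with vacuum}, arXiv:1309.7420.

\bibitem{MUK} T. Makino, S. Ukai and S. Kawashima, \emph{Sur la solution \`a support compact de l'\'equation d'Euler compressible}, Japan J. Appl. Math. \textbf{3} (1986), 249--257.

\bibitem{Si} T. C. Sideris, \emph{Formation of singularities in three-dimensional compressible fluids}, Comm. Math. Phys. \textbf{101} (1985), 475--485.

\bibitem{X} Z. Xin, \emph{Blowup of smooth solutions to the compressible Navier-Stokes equation with compact density}, Comm. Pure Appl. Math. \textbf{51} (1998), 229--240.

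\bibitem{XY} Z. Xin and W. Yan, \emph{On blowup of classical solutions to the compressible Navier-Stokes equations}, arXiv:1204.3169.

\end{thebibliography}

\end{document}
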